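\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\begin{document}
\title{Mode-Locking in Driven Disordered Systems: Arnol'd Tongues That Never Pinch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study mode-locking in a finite elastic network of overdamped particles with scalloped pinning. We prove that every harmonic and subharmonic step has positive width, for every network, every realization of the disorder, every drive frequency and every nonzero ac amplitude. The proof extends the boundary-value method of Kung and Marchetti to many degrees of freedom and arbitrary hopping, and combines it with Ax's transcendence theorem. For one particle we find the exact amplitudes at which the known wedge-shaped tongues cease to be correct. We also exclude pinching for one particle in any cusp-free potential made of parabolic arcs, and show by an example that higher harmonics alone do not exclude it.
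\end{abstract}

\maketitle

\section{Introduction}

A nonlinear system under periodic forcing often adopts a rhythm commensurate with the drive, and keeps it when the control parameters change. This is mode-locking. It produces the voltage steps of irradiated Josephson junctions~\cite{Shapiro}, the current steps of sliding charge-density waves (CDWs)~\cite{Thorne}, and the entrainment of spiking neurons~\cite{KHR}. In a CDW the locked object is an elastic medium pinned by impurities~\cite{FL}. It is modeled by $N$ overdamped degrees of freedom (DOFs),
\begin{equation}
\frac{d\phi_i}{dt}=F_0+f(t)+\sum_{k=1}^N K_{ik}(\phi_k-\phi_i)+P_i(\phi_i)\;.
\label{EOM}
\end{equation}
Here $K_{ik}=K_{ki}\ge0$ are the spring constants of a connected graph. The pinning force $P_i$ has period $1$ and may differ from site to site. The usual ac drive is $f=F_1\cos\omega t$ with $F_1\ne0$. We allow any real drive of the form
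\begin{equation}
f(t)=\sum_{0<|n|\le d}f_ne^{\ii n\omega t}\;,\qquad d\ge1\;,\qquad f_{\pm d}\ne0\;.
\label{drive}
\end{equation}
Let $T=2\pi/\omega$, fix coprime integers $p$ and $q\ge1$, and put $\tau=qT$. A solution is a \emph{locked state} if
\begin{equation}
\phi(t+\tau)=\phi(t)+p\one\;,\qquad \one=(1,\dots,1)\;.
\label{lock}
\end{equation}
The set $I_{p/q}$ of dc forces $F_0$ that admit a locked state is the $p/q$ \emph{step}. As the ac amplitude varies, the step sweeps out an Arnol'd tongue. The tongue \emph{pinches} where the step shrinks to a point.

Most rigorous results on pinching concern one DOF. For a cosine potential the subharmonic steps are absent~\cite{BKT}, and the harmonic tongues pinch repeatedly, with boundaries asymptotic to Bessel functions~\cite{KR}. Glutsyuk and Rybnikov~\cite{GR} showed that for any analytic potential with two or more harmonics there is an analytic drive that gives every tongue an interior. Their drive is built for the purpose, and a tongue with an interior may still pinch. For families of circle maps, pinching occurs in piecewise linear examples~\cite{CGTU} but is absent generically~\cite{Boyland}. For many DOFs, the mean velocity of the ac-driven Frenkel--Kontorova chain is known to exist and to be monotone in $F_0$~\cite{HQZ}, while the steps themselves have mainly been studied numerically~\cite{MBLS,FM}.

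Kung and Marchetti~\cite{KM} treated one DOF in a scalloped parabolic potential as a boundary-value problem. Their method covers $p=1$ and small amplitudes, where the particle does not hop back and forth between scallops, and it gives a wedge-shaped tongue. They argued from numerics that higher harmonics prevent pinching. They also noted that the tongues of extended systems are never seen to pinch.

In this work we prove the last observation for scalloped pinning. We call $P_i$ \emph{scalloped} if it has finitely many \emph{cusps} per period, jumps upward at each cusp, and is linear with negative slope between cusps. Minus the slope is the \emph{curvature} of the arc. The positions, jumps and curvatures are arbitrary, and $P_i$ need not have zero mean. This class contains the potentials of Refs.~\cite{Aubry,NF,KM}, and it approximates every continuous pinning force uniformly. On a cusp, the force may take any value between its one-sided limits~\cite{Filippov}. Solutions are then absolutely continuous but need not be unique, and our statements apply to all of them.

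\begin{theorem}\label{main}
Let every $P_i$ be scalloped and let $f$ be as in Eq.~(\ref{drive}). Then for every rational $p/q$ the step $I_{p/q}$ is a closed interval of positive length. At each $F_0$ all solutions have the same mean velocity $v(F_0)=\lim_{t\to\infty}\phi_i(t)/t$. The function $v$ is continuous and nondecreasing, and it equals $p/(qT)$ exactly on $I_{p/q}$.
\end{theorem}

No parameter has to be small or generic. To our knowledge this is the first proof that no tongue pinches in an extended model, and it is new even for the one-particle model of Ref.~\cite{KM}. The closest work on the underlying equations is that of Bravo and Trinidad-Forte~\cite{BT}, who bound the number of \emph{isolated} periodic solutions of scalar piecewise linear equations. Pinching is caused by a continuum of periodic solutions, which such bounds do not exclude.

In section II we recall Shapiro's method and set up the general boundary-value problem. Section III finds the exact range of validity of the one-particle wedge. Section IV proves Theorem~\ref{main}. In section V we turn to potentials without cusps, and section VI concludes.

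\section{Shapiro's Method and the Boundary-Value Problem}

Shapiro's argument~\cite{Shapiro,Thorne} averages the pinning force along the free trajectory $\phi=pt/\tau+(F_1/\omega)\sin\omega t+\phi_0$. For one DOF with $P(x)=\sum_n\hat P_ne^{2\pi\ii nx}$ it gives
\begin{equation}
F_0\simeq\frac p\tau-\sum_{n\in q\mathbb Z}\hat P_n\,J_{-np/q}\!\left(\frac{2\pi nF_1}{\omega}\right)e^{2\pi\ii n\phi_0}\;,
\end{equation}
and the step is the range of this expression as $\phi_0$ varies. In a network $\hat P_n$ is replaced by its average over sites. This is only the first order in the pinning strength, so it cannot decide whether a width is exactly zero.

We therefore follow Ref.~\cite{KM} and solve the motion exactly between cusps. A \emph{contact} is a time at which some site lies on a cusp. Consider a locked state with finitely many contacts per period,
\[
t_1<\dots<t_m<t_{m+1}=t_1+\tau\;,\qquad m\ge1\;,
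\]
and put $\Delta_j=t_{j+1}-t_j$. Let $C_j\ne\emptyset$ be the set of sites that lie on a cusp at time $t_j$, and let $b_{ij}$ be those cusps. These data, together with the arcs occupied between contacts, form the \emph{itinerary}. There are countably many itineraries.

Write $(L\phi)_i=\sum_kK_{ik}(\phi_i-\phi_k)$. For $t_j<t<t_{j+1}$, Eq.~(\ref{EOM}) is linear,
\[
\dot\phi=-A_j\phi+c_j+f(t)\one\;,\qquad A_j=L+D_j\;.
\]
Here $c_j$ is a constant vector and $D_j$ is the diagonal matrix of the curvatures of the occupied arcs. The matrix $A_j$ is symmetric and positive definite. The periodic solution of this linear equation is
\begin{equation}
u_j(t)=A_j^{-1}c_j+\sum_{0<|n|\le d}f_ne^{\ii n\omega t}(A_j+\ii n\omega)^{-1}\one\;.
\label{uj}
\end{equation}
With $x_j=\phi(t_j)$, $x_{m+1}=x_1+p\one$ and $E_j=e^{-A_j\Delta_j}$, the boundary-value problem is
\begin{eqnarray}
x_{j+1}-u_j(t_{j+1})&=&E_j\,[\,x_j-u_j(t_j)\,]\;,\label{bvp1}\\
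(x_j)_i&=&b_{ij}\qquad(i\in C_j)\;,\label{bvp2}
\end{eqnarray}
for $j=1,\dots,m$. Backward hops and simultaneous contacts are included.

Each $E_j$ has Euclidean norm less than $1$. Hence Eq.~(\ref{bvp1}) determines the $x_j$ as analytic functions of the times, and Eq.~(\ref{bvp2}) becomes a system of analytic equations for $(t_1,\dots,t_m)$. The itinerary and the times determine the state. Only the sites in $C_j$ can change arc at $t_j$, so with $A_0=A_m$,
\begin{equation}
(A_j-A_{j-1})\,y=0\quad\mbox{whenever $y_i=0$ for all $i\in C_j$}\;.
\label{support}
\end{equation}

\section{Scalloped Parabolic Pinning Potential}

We begin with the case of Ref.~\cite{KM}: $N=1$, $p=1$, $f=F_1\cos\omega t$ with $F_1>0$, and $P(x)=h(\frac12-x+\lfloor x\rfloor)$. We make no assumption about hopping. A locked state obeys
\begin{equation}
\phi(t)=u(t)+h\int_{-\infty}^te^{-h(t-t')}n(t')\,dt'\;,\qquad u(t)=\frac{F_0}h+\frac12+a\cos(\omega t-\delta)\;,
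\label{int1}
\end{equation}
where $a=F_1/\sqrt{h^2+\omega^2}$ and $\tan\delta=\omega/h$. Here $n=\lfloor\phi\rfloor$ between cusps, and $n\in[l-1,l]$ when $\phi$ equals an integer $l$. Put $U=\sum_{l\ge0}e^{-hl\tau}=1/(1-e^{-h\tau})$.

Let $t_*$ be the first time at which $\phi=0$. By Eq.~(\ref{lock}), $n(t')\le-l-1$ for $t'<t_*-l\tau$ and $l\ge0$. The integral term in Eq.~(\ref{int1}) is then at most $-U$ at $t_*$, so $u(t_*)\ge U$. Next let $t^*$ be the last time at which $\phi=0$. Then $n(t')\ge-l$ for $t'>t^*-l\tau$ and $l\ge1$, so $u(t^*)\le U$. Thus every locked state satisfies
\begin{equation}
|F_0-F_c|\le\frac{hF_1}{\sqrt{h^2+\omega^2}}\;,\qquad F_c=\frac h2\coth\frac{h\tau}2\;.
\label{wedge}
\end{equation}
For $h=T=q=1$ this is the wedge of Ref.~\cite{KM}. The same wedge arises for the leaky integrate-and-fire neuron~\cite{KHR}, where backward hops do not exist.

On the left edge, $F_0=F_c-ha$, we have $\max u=U$, so the bound at $t_*$ is an equality. This forces $n=0$ almost everywhere on $(t_*,t_*+\tau)$. On the right edge $\min u=U$, and the same holds with $t^*$. Measuring the time $s\in[0,\tau]$ from $t_*$ or $t^*$, the only candidate is
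\[
\phi=U(1-e^{-hs})\mp a(1-\cos\omega s)\;,
\]
with the upper sign on the left edge. It defines a locked state if and only if it stays in $[0,1]$. On the left edge only $\phi\ge0$ can fail. On the right edge only $\phi\le1$ can fail, and there we substitute $s\to\tau-s$. The two conditions are $a\le a_-$ and $a\le a_+$, where
\begin{equation}
a_-=U\min_{0<s<T}\frac{1-e^{-hs}}{1-\cos\omega s}\;,\qquad
a_+=(U-1)\min_{0<s<T}\frac{e^{hs}-1}{1-\cos\omega s}\;.
\end{equation}
The minima can be taken over the first drive period because the numerators increase with $s$. We have proved the following.

\begin{theorem}\label{sharp}
At every amplitude the $1/q$ tongue lies in the wedge (\ref{wedge}). It reaches the left edge if and only if $F_1\le a_-\sqrt{h^2+\omega^2}$, and the right edge if and only if $F_1\le a_+\sqrt{h^2+\omega^2}$.
\end{theorem}

Since $(U-1)e^{hs}<U$ for $s<\tau$, we have $a_+<a_-$. The tongue always leaves the right edge first, in line with the lopsided shape seen in Ref.~\cite{KM}.

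\section{Disordered Networks with Scalloped Pinning}

We now prove Theorem~\ref{main}. We show that a step of zero width would carry uncountably many locked states, each with finitely many contacts per period. We then show that the boundary-value problem has only countably many solutions. The order arguments are adaptations of Middleton's no-passing rule~\cite{Middleton} and of the standard method of sub- and supersolutions. Inequalities between vectors are meant componentwise.

\subsection{The step is a closed interval}

Fix $H$ larger than all the curvatures, and put $A=L+H$ and $S_i(x)=P_i(x)+Hx$. Each $S_i$ is strictly increasing, with $S_i(x+1)=S_i(x)+H$. Denote its left and right limits by $S_i^-$ and $S_i^+$. Equation~(\ref{EOM}) becomes
\begin{equation}
\dot\phi=-A\phi+(F_0+f)\one+\sigma\;,\qquad S^-(\phi)\le\sigma\le S^+(\phi)\;.
\label{mono}
\end{equation}
We have $e^{-At}\one=e^{-Ht}\one$. Because the graph is connected, all entries of $e^{-At}$ are positive for $t>0$. Define $G[g](t)=\int_{-\infty}^te^{-A(t-t')}g(t')\,dt'$. There are then constants $\kappa,\kappa'>0$ such that every $\tau$-periodic $g\ge0$ satisfies
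\begin{equation}
\kappa\|g\|\,\one\le G[g]\le\kappa'\|g\|\,\one\;,\qquad\|g\|=\sum_i\int_0^\tau g_i\,dt\;.
\label{kernel}
\end{equation}

Let $\mathcal X$ be the set of continuous functions obeying Eq.~(\ref{lock}). The maps
\[
\Phi_F^\pm\psi=G[(F+f)\one+S^\pm(\psi)]
\]
send $\mathcal X$ to itself, preserve order, and commute with adding $\one$. They also satisfy $\Phi^\pm_{F+\eta}\psi=\Phi^\pm_F\psi+(\eta/H)\one$. A locked state at force $F$ equals $G[(F+f)\one+\sigma]$, so $\Phi_F^-\phi\le\phi\le\Phi_F^+\phi$.

Suppose that $\psi_0\le\Phi^+_F\psi_0$. The iterates $\psi_{n+1}=\Phi_F^+\psi_n$ then increase. If they are bounded on $[0,\tau]$, they are uniformly Lipschitz for $n\ge1$ and converge uniformly to some $\phi\in\mathcal X$. Also $S^+(\psi_n)$ increases to a limit between $S^-(\phi)$ and $S^+(\phi)$, so $\phi$ is a locked state at $F$.

The iterates are bounded if some $\chi\in\mathcal X$ has $\Phi_F^-\chi\le\chi$. Indeed, after adding an integer we may assume $\chi>\psi_0$. If $\chi>\psi_n$, then $S^-(\chi)>S^+(\psi_n)$, and hence $\chi>\psi_{n+1}$. Therefore
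\begin{equation}
\psi\le\Phi_F^+\psi\ \mbox{ and }\ \Phi_F^-\chi\le\chi\ \mbox{ for some }\psi,\chi\in\mathcal X\quad\Longrightarrow\quad F\in I_{p/q}\;.
\label{criterion}
\end{equation}
Taking for $\psi$ and $\chi$ locked states at a smaller and a larger force shows that $I_{p/q}$ is an interval.

Next, let $\langle\cdot\rangle$ denote the average over sites and over $0\le t\le\tau$, and let $M=\max_i\sup|P_i|$. We claim that
\begin{equation}
\mbox{for every real $\mu$, some force admits a locked state with }\langle\phi\rangle=\mu\;.
\label{exist}
\end{equation}
Given a $\tau$-periodic $g$ with $|g_i|\le M$, consider $\dot\chi=-L\chi+(F+f)\one+g$. The matrix $L$ annihilates $\one$ and is positive definite on its orthogonal complement. So a solution $\chi\in\mathcal X$ exists exactly when $F=p/\tau-\langle g\rangle$, and $\langle\chi\rangle=\mu$ makes it unique. Its components obey $|\dot\chi_i|\le\Lambda$, and $\chi-\mu\one$ is bounded on $[0,\tau]$, with bounds independent of $g$ and $\mu$.

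Smooth $P$ by convolution on a scale $\epsilon$, and take $g=P^\epsilon(\psi)$. The map $\psi\mapsto\chi$ is continuous on $\mathcal X$ and has relatively compact range. By Schauder's theorem it has a fixed point $\phi^\epsilon$. Along a sequence $\epsilon\to0$ the forces converge, $\phi^\epsilon\to\phi$ uniformly, and $P^\epsilon(\phi^\epsilon)$ converges weakly. The weak limit lies almost everywhere between the one-sided limits of $P$ at $\phi$. This proves Eq.~(\ref{exist}).

The same compactness argument, applied to locked states shifted by integers so that $0\le\langle\phi\rangle<1$, shows that the step is closed. Hence $I_{p/q}=[F_-,F_+]$ is a nonempty interval contained in $[p/\tau-M,\,p/\tau+M]$.

\subsection{Consequences of zero width}

Assume that $I_{p/q}$ is a single point $F$, and let $\phi$ be any locked state. Then no $\psi\in\mathcal X$ can satisfy $\Phi_F^+\psi>\psi$ at all times. Otherwise, by periodicity, $\psi\le\Phi^+_{F-\eta}\psi$ for some $\eta>0$. Since also $\Phi^-_{F-\eta}\phi\le\phi$, Eq.~(\ref{criterion}) would put $F-\eta$ in the step. In the same way, no $\psi$ satisfies $\Phi_F^-\psi<\psi$ at all times.

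It follows that $\phi$ spends zero time on the cusps. If not, one of the nonnegative functions $S^+(\phi)-\sigma$ and $\sigma-S^-(\phi)$ has positive integral. Equation~(\ref{kernel}) then gives $\Phi_F^+\phi>\phi$ or $\Phi_F^-\phi<\phi$.

Let $\gamma>0$ be the smallest jump at a cusp. Let $\ell(\epsilon)$ be the time per period that a given site spends below a cusp and within distance $\epsilon$ of it. During that time, adding $\epsilon$ to $\phi_i$ raises $S_i^+$ by at least $\gamma$. By Eq.~(\ref{kernel}),
\[
\Phi_F^+(\phi+\epsilon\one)\ge\phi+\kappa\gamma\,\ell(\epsilon)\one\;.
\]
Hence $\ell(\epsilon)\le\epsilon/(\kappa\gamma)$. Using $\Phi_F^-(\phi-\epsilon\one)$, we get the same bound for the time spent just above a cusp.

Suppose the site lies on a cusp at $n$ distinct times per period. Since $|\dot\phi_i|\le\Lambda$, for small $\epsilon$ it spends a time at least $2n\epsilon/\Lambda$ within distance $\epsilon$ of the cusps. Thus $n\le\Lambda/(\kappa\gamma)$, and every locked state has finitely many contacts per period.

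By Eq.~(\ref{exist}) there are uncountably many locked states, all at the force $F$. A state without contacts is the unique periodic solution of one of countably many linear equations. So for some itinerary, Eqs.~(\ref{bvp1}) and (\ref{bvp2}) have uncountably many solutions $(t_1,\dots,t_m)$ with all $\Delta_j>0$. A real analytic set is a countable union of connected analytic submanifolds~\cite{BM}. An uncountable one therefore contains a nonconstant analytic arc
\begin{equation}
\xi\mapsto(t_1(\xi),\dots,t_m(\xi))\;,\qquad\Delta_j(\xi)>0\;,
\label{arc}
\end{equation}
with $\xi$ in a real interval. We now show that this is impossible.

\subsection{Absence of a continuum of solutions}

The times enter the boundary-value problem through two kinds of functions. These are the drive phases $w_j=e^{\ii\omega t_j}$, with $w_{m+1}=w_1$, and the relaxation factors $e^{-\lambda\Delta_j}$, where $\lambda$ is an eigenvalue of $A_j$. We regard both as elements of the field of meromorphic functions of $\xi$. Let $\mathbb F$ be the subfield generated over $\mathbb C$ by the relaxation factors. It contains the entries of every $E_j$. Our first aim is to show that
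\begin{equation}
\mbox{every $w_j$ is algebraic over $\mathbb F$}\;.
\label{algebraic}
\end{equation}

We need the fact that no site has zero linear response. The vector $y(t)=e^{-A_jt}\one$ decays to zero, and $\dot y=-e^{-A_jt}D_j\one<0$. For real $\Omega\ne0$, integration by parts gives
\begin{equation}
\mathrm{Im}\,[(A_j+\ii\Omega)^{-1}\one]_i=-\int_0^\infty y_i\sin\Omega t\,dt=\frac1\Omega\int_0^\infty(1-\cos\Omega t)\,\dot y_i\,dt\ne0\;.
\label{response}
\end{equation}

Suppose that some $w_l$ is transcendental over $\mathbb F$. We send it to infinity at fixed relaxation factors and keep the leading terms. To do this precisely, take the valuation of $\mathbb F(w_l)$ given by minus the degree in $w_l$, and extend it to a valuation $\nu$ of $\mathbb F(w_1,\dots,w_m)$~\cite{Lang}. It is trivial on $\mathbb F$, so its residue field contains $\mathbb F$.

Let $z$ be an element of least valuation among the $w_j^{\pm1}$, so that $\nu(z)<0$. Choose signs $\varepsilon_j=\pm1$ with $\nu(w_j^{\varepsilon_j})\le0$. For $|n|\le d$ the element $z^{-d}w_j^n$ has nonnegative valuation, and its residue vanishes unless $n=\varepsilon_jd$. Let $\zeta_j$ be the residue of $f_{\varepsilon_jd}\,z^{-d}w_j^{\varepsilon_jd}$. By the choice of $z$, at least one $\zeta_j$ is nonzero.

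The determinant $\det(1-E_m\cdots E_1)$ is a nonzero element of $\mathbb F$. By Eqs.~(\ref{uj}) and (\ref{bvp1}), each component of $x_j$ is therefore an $\mathbb F$-linear combination of powers $w_k^n$ with $|n|\le d$. Hence $z^{-d}x_j$ has a residue $\hat x_j$. Constants disappear in this reduction, so all indices may now be read modulo $m$. The boundary-value problem reduces to
\begin{eqnarray}
\hat x_{j+1}-\zeta_{j+1}\tilde B_j^{-1}\one&=&E_j\,[\,\hat x_j-\zeta_jB_j^{-1}\one\,]\;,\label{red1}\\
(\hat x_j)_i&=&0\qquad(i\in C_j)\;,\label{red2}
\end{eqnarray}
where $B_j=A_j+\ii\varepsilon_jd\omega$ and $\tilde B_j=A_j+\ii\varepsilon_{j+1}d\omega$.

Put $Y_j=B_j\hat x_j-\zeta_j\one$. Equations~(\ref{support}) and (\ref{red2}) give $\tilde B_j\hat x_{j+1}=B_{j+1}\hat x_{j+1}$. The matrices $B_j$, $\tilde B_j$ and $E_j$ commute, so Eq.~(\ref{red1}) becomes
\[
Y_{j+1}=W_jE_jY_j\;,\qquad W_j=\tilde B_jB_j^{-1}\;.
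\]
Each $W_j$ is a constant unitary matrix, because $A_j$ is real symmetric. The product $\Pi=W_mE_m\cdots W_1E_1$ thus has norm less than $1$ at every $\xi$, and $\det(1-\Pi)$ is a nonzero element of $\mathbb F$.

Since $Y_1=\Pi Y_1$, all the $Y_j$ vanish. This means that $\hat x_j=\zeta_jB_j^{-1}\one$. Taking a component $i\in C_j$ and using Eqs.~(\ref{response}) and (\ref{red2}), we obtain $\zeta_j=0$ for every $j$. This contradiction proves Eq.~(\ref{algebraic}).

We now use the following theorem of Ax~\cite{Ax}. \emph{Let $y_1,\dots,y_n$, with $n\ge1$, be analytic functions of one variable that are linearly independent over $\mathbb Q$ modulo constants. Then}
\begin{equation}
\mathrm{tr.deg}_{\mathbb C}\;\mathbb C(y_1,\dots,y_n,e^{y_1},\dots,e^{y_n})\ge n+1\;.
\label{Ax}
\end{equation}

Modulo constants, let $r\ge1$ be the dimension of the $\mathbb Q$-span of the $t_j$, and let $r'$ be that of the $\lambda\Delta_j$. As the $y$'s, choose $r$ independent functions among the $\ii\omega t_j$ and $r'$ independent functions among the $-\lambda\Delta_j$. The first kind are purely imaginary and the second kind are real, so together they are still independent. Ax's theorem gives a transcendence degree of at least $r+r'+1$.

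On the other hand, all the $y$'s lie in $\mathbb C(t_1,\dots,t_m)$, which has transcendence degree at most $r$. By Eq.~(\ref{algebraic}), all their exponentials are algebraic over $\mathbb F$, which has transcendence degree at most $r'$. The total is at most $r+r'$. Hence the arc (\ref{arc}) does not exist, and
\begin{equation}
F_-<F_+\;.
\end{equation}

\subsection{The velocity staircase}

It remains to relate the steps to the velocity of arbitrary solutions. Let $\phi$ and $\tilde\phi$ solve Eq.~(\ref{mono}) with forces $F_0\ge\tilde F_0$, and let $\phi(t_0)>\tilde\phi(t_0)$. While this order persists we have $\sigma\ge\tilde\sigma$, so
\[
\phi(t)-\tilde\phi(t)\ge e^{-A(t-t_0)}[\phi(t_0)-\tilde\phi(t_0)]>0\;.
\]
The order is therefore never lost. For $F_0\in I_{p/q}$, every solution is trapped between two integer translates of a locked state and has velocity $p/\tau$.

Now let $F_0>F>F_+$. Start from a locked state $\psi_0$ at $F_+$ and put $\psi_{n+1}=\Phi_F^+\psi_n$. These iterates increase without bound, because $F\notin I_{p/q}$. Since $\psi_{n+1}-\psi_1=G[S^+(\psi_n)-S^+(\psi_0)]$, Eq.~(\ref{kernel}) shows that they diverge uniformly. So $\psi_n\ge\psi_0+\one$ for some $n$.

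If a solution at $F_0$ satisfies $\phi>\psi_l$ for $t\ge t_0$, then Eq.~(\ref{mono}) gives
\[
\phi(t)-\psi_{l+1}(t)\ge\left[\frac{F_0-F}{H}\left(1-e^{-H(t-t_0)}\right)-e^{-H(t-t_0)}\max_{i,t'}(\psi_{l+1}-\psi_l)_i(t')\right]\one\;.
\]
Thus $\phi>\psi_{l+1}$ after a delay that is independent of $\phi$ and $t_0$. Every solution stays above some integer translate of $\psi_0$, and so it gains one further unit in each successive time interval of some fixed length. Hence $\liminf\phi_i/t>p/\tau$. By the reflection $\phi\to-\phi$, we likewise have $\limsup\phi_i/t<p/\tau$ for $F_0<F_-$.

The steps are therefore disjoint and ordered like the rationals. A force that lies in no step divides the rationals into those whose steps lie to its left and those whose steps lie to its right. This cut fixes the velocity of every solution. The resulting function $v$ is nondecreasing and takes every value $p/(qT)$, so it is continuous. This completes the proof of Theorem~\ref{main}.

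\section{Pinning Potentials without Cusps}

Kung and Marchetti treated their impure cosine potential by fitting it with one parabola. A closer fit joins several convex and concave parabolas smoothly. The contraction argument of section IV then fails, but for one DOF the conclusion survives.

\begin{theorem}\label{smooth}
Let $N=1$ and let $f$ be as in Eq.~(\ref{drive}). Suppose that $P$ is continuous and has finitely many linear pieces per period, all with nonzero slope. Then every step has positive width.
\end{theorem}

The displacement $\phi(\tau)-\phi(0)-p$ is a continuous periodic function of $\phi(0)$. It is continuous, strictly increasing and unbounded in both directions as a function of $F_0$. The step is therefore a nonempty interval, and it is a point only if all solutions at that force are locked. Assume that this happens.

A solution can be tangent to a break $b$, where the slope of $P$ changes, only when $F_0+f(t)+P(b)=0$. So only countably many solutions have a tangency. Choose a solution that crosses a break and has none. Nearby solutions share its itinerary, with crossing times $t_j$ analytic in $\xi=\phi(0)$. No $t_j$ is constant, because distinct solutions cannot meet.

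Let $-h_j\ne0$ be the slope on the $j$th segment, so that $h_{j+1}\ne h_j$. Equation~(\ref{bvp1}) reads
\begin{equation}
E_j=e^{-h_j\Delta_j}=\frac{u_j(t_{j+1})-b_{j+1}}{u_j(t_j)-b_j}\;.
\label{ratio}
\end{equation}
The numerator and denominator are Laurent polynomials in $w_{j+1}$ and $w_j$, respectively. Each has exactly $2d$ nonzero roots, counted with multiplicity.

Modulo constants, let $r$ and $r'$ be the dimensions of the $\mathbb Q$-spans of the $t_j$ and of the $h_j\Delta_j$. Let $\rho\le r'$ be the dimension of the \emph{real} span of the $\Delta_j$. The fields $\mathbb C(t_1,\dots,t_m)$ and $\mathbb C(w_1,\dots,w_m)$ have transcendence degrees at most $\rho+1$ and $r$. By Eq.~(\ref{ratio}) the second field contains every $E_j$. Ax's theorem, applied as before, shows that the two degrees add up to at least $r+r'+1$. All these bounds are therefore equalities, with three consequences.

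\begin{enumerate}
\item[(a)] Since $\rho=r'$, every real linear relation among the $h_j\Delta_j$, modulo constants, is a real combination of integer relations.
\item[(b)] The function $t_1$ is not a linear combination of the $\Delta_j$ and a constant.
\item[(c)] The field $\mathbb C(w_1,\dots,w_m)$ has transcendence degree $r$.
\end{enumerate}

By (b), the $\Delta_j$ generate a lattice of rank $r-1$ modulo constants. Choose a basis $\theta_1,\dots,\theta_{r-1}$ and put $z_k=e^{\ii\omega\theta_k}$. Then $w_j=\gamma_jw_1z^{n_j}$, with constants $\gamma_j\ne0$ and multi-indices $n_j\in\mathbb Z^{r-1}$. We have $n_j=n_l$ exactly when $t_l-t_j$ is constant.

By (c), $w_1,z_1,\dots,z_{r-1}$ are algebraically independent. We may therefore view each $E_j$ as a rational function of $w_1$ over $\mathbb C(z)$. A factor in Eq.~(\ref{ratio}) that involves $t_l$ vanishes only at points $w_1=\alpha z^{-n_l}$ with $\alpha\in\mathbb C\setminus\{0\}$. Different $n_l$ give different points.

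Extend the indices by $t_{j+m}=t_j+\tau$. Choose $j<l$ with $n_j=n_l$ and with $l-j$ as small as possible, so that $l-j\le m$. If $l=j+1$, then $\Delta_j$ and $E_j$ are constant. Comparing the top harmonics in Eq.~(\ref{ratio}) gives $E_j=e^{\ii d\omega\Delta_j}$. This is impossible, since $h_j\Delta_j\ne0$ implies $|E_j|\ne1$.

If $l>j+1$, we use the fact that $\sum_{k=j}^{l-1}h_k^{-1}(h_k\Delta_k)$ is constant. An integer relation among the $h_k\Delta_k$ says that a product of powers of the $E_k$ is constant, so the orders of the $E_k$ at any point obey the same relation. By (a),
\[
\sum_{k=j}^{l-1}\frac{\mathrm{ord}\,E_k}{h_k}=0
\]
at every point. Sum this identity over the points $w_1=\alpha z^{-n_{j+1}}$. By the minimality of $l-j$, only the numerator of $E_j$ and the denominator of $E_{j+1}$ contribute. We obtain $2d/h_j-2d/h_{j+1}=0$, which contradicts $h_{j+1}\ne h_j$. This proves Theorem~\ref{smooth}.

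Finally, higher harmonics alone do not prevent pinching. Consider the triangular potential, with $P=h$ on $(0,\frac12)$ and $P=-h$ on $(\frac12,1)$. Take
\[
h=\frac1{8T}\;,\qquad F_0=\frac3{8T}\;,\qquad f=F_1\cos\omega t\;,\qquad|F_1|<\frac1{4T}\;.
\]
The velocity is always positive, and the ac drive integrates to zero over each period. Whatever its entry time, the particle therefore crosses the first half-cell in exactly $T$ and the second in exactly $2T$. Raising or lowering $F_0$ slightly shortens or lengthens both times. So the $1/3$ tongue has zero width over this whole range of amplitudes, although the potential has infinitely many harmonics.

\section{Conclusion}

In summary, the boundary-value method extends from one particle at weak drive to arbitrary finite networks at any drive. For scalloped pinning it shows that the velocity is a devil's staircase with a plateau at every rational, and that no tongue ever pinches. A pinched tongue would force the drive phases at the contacts to depend algebraically on the relaxation factors, and Ax's theorem forbids this. For one particle we have also found where the wedge of Ref.~\cite{KM} stops being exact, and we have removed the need for cusps.

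Several questions remain open. Theorem~\ref{main} gives no lower bound on the widths. It therefore does not decide which steps survive as $N\to\infty$, or whether the staircase becomes complete, as the simulations of Ref.~\cite{MBLS} suggest. Our argument also uses the linearity of the motion between contacts. It covers arbitrarily accurate parabolic fits to the impure cosine potential, but not that potential itself.

\begin{thebibliography}{99}
\bibitem{Shapiro} S. Shapiro, Phys. Rev. Lett. \textbf{11}, 80 (1963).
\bibitem{Thorne} R. E. Thorne, J. R. Tucker, J. Bardeen, S. E. Brown, and G. Gr\"uner, Phys. Rev. B \textbf{33}, 7342 (1986).
\bibitem{KHR} J. P. Keener, F. C. Hoppensteadt, and J. Rinzel, SIAM J. Appl. Math. \textbf{41}, 503 (1981).
\bibitem{FL} H. Fukuyama and P. A. Lee, Phys. Rev. B \textbf{17}, 535 (1978); P. A. Lee and T. M. Rice, Phys. Rev. B \textbf{19}, 3970 (1979).
\bibitem{BKT} V. M. Buchstaber, O. V. Karpov, and S. I. Tertychniy, Theor. Math. Phys. \textbf{162}, 211 (2010).
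\bibitem{KR} A. Klimenko and O. Romaskevich, Moscow Math. J. \textbf{14}, 367 (2014).
\bibitem{GR} A. Glutsyuk and L. Rybnikov, Nonlinearity \textbf{30}, 61 (2017); arXiv:1505.06975.
\bibitem{CGTU} D. K. Campbell, R. Galeeva, C. Tresser, and D. J. Uherka, Chaos \textbf{6}, 121 (1996).
\bibitem{Boyland} P. Boyland, Nonlinearity \textbf{39}, 095027 (2026).
\bibitem{HQZ} B. Hu, W.-X. Qin, and Z. Zheng, Physica D \textbf{208}, 172 (2005).
\bibitem{MBLS} A. A. Middleton, O. Biham, P. B. Littlewood, and P. Sibani, Phys. Rev. Lett. \textbf{68}, 1586 (1992).
\bibitem{FM} L. M. Flor\'{\i}a and J. J. Mazo, Adv. Phys. \textbf{45}, 505 (1996).
\bibitem{KM} W. Kung and M. C. Marchetti, \emph{Mode-Locking in Driven Disordered Systems as a Boundary-Value Problem}, arXiv:0801.4767.
\bibitem{Aubry} S. Aubry, J. Phys. C \textbf{16}, 2497 (1983).
\bibitem{NF} O. Narayan and D. S. Fisher, Phys. Rev. B \textbf{46}, 11520 (1992).
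\bibitem{Filippov} A. F. Filippov, \emph{Differential Equations with Discontinuous Righthand Sides} (Kluwer, Dordrecht, 1988).
\bibitem{BT} J. L. Bravo and R. Trinidad-Forte, \emph{Finitude of limit cycles of linear piecewise ODEs in the cylinder}, arXiv:2605.05805.
\bibitem{Middleton} A. A. Middleton, Phys. Rev. Lett. \textbf{68}, 670 (1992).
\bibitem{BM} E. Bierstone and P. D. Milman, Publ. Math. IH\'ES \textbf{67}, 5 (1988).
\bibitem{Lang} S. Lang, \emph{Algebra}, 3rd ed. (Springer, New York, 2002), Chap.~XII. A valuation of a field extends to every field containing it.
\bibitem{Ax} J. Ax, Ann. of Math. \textbf{93}, 252 (1971), Theorem 3.
\end{thebibliography}

\end{document}
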